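\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks

\begin{document}
\title[Superlinear inequalities without the 3G-inequality]
{Superlinear elliptic inequalities on manifolds without the 3G-inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be a Radon measure on a complete non-parabolic Riemannian
manifold, and let $q>1$. Grigor'yan, Sun and Verbitsky found two Green
function conditions that are necessary for the existence of a positive
solution of
\[
-\Delta u\geq\sigma u^{q},
\]
and sufficient under the 3G-inequality. We determine exactly the manifolds on
which these conditions are sufficient: the 3G-inequality has to be replaced by
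a bound for a logarithmic mean over Green spheres. On an arbitrary manifold we
obtain a corrected criterion, a formula for the critical exponent, and a
criterion for solvability uniformly in the base point. We also show that the
volume criterion for $-\Delta u\geq u^q$ needs only an upper bound of the Green
function, and no volume doubling. Some hypothesis is unavoidable, because
solvability turns out not to be a bi-Lipschitz invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper $M$ is a connected, complete, non-compact Riemannian
manifold with Riemannian measure $\mu$ and geodesic distance $d$. We write
$\mathcal M^+(M)$ for the cone of non-negative Radon measures on $M$. Given
$q>1$ and $\sigma\in\mathcal M^+(M)$, we ask whether the inequality
\begin{equation}\label{ineq}
\Delta u+\sigma u^q\leq0\quad\text{in }M
\end{equation}
has a positive solution. For $\sigma\neq0$ this requires $M$ to be
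non-parabolic, which we assume from now on. Let $G(x,y)$ be the minimal Green
function, and put $G\nu(x)=\int_MG(x,y)\,d\nu(y)$. We work mostly with the
integral form of \eqref{ineq},
\begin{equation}\label{int}
u\geq G(u^q\sigma)\quad\text{in }M.
\end{equation}
A positive solution of \eqref{int} is a lower semicontinuous function
$u:M\to(0,\infty]$, $u\not\equiv\infty$, that satisfies it at every point. If
$\sigma$ has a smooth positive density, then \eqref{int} has a positive
solution exactly when \eqref{ineq} has a positive $C^2$ solution
\cite[Lemma 3.3]{GSV}.

Fix a point $o\in M$ and set
\begin{gather*}
|x|=d(o,x),\qquad g(x)=G(o,x),\qquad m(x)=\min(g(x),1),\\
V(x,r)=\mu(B(x,r)),\qquad R(x,r)=\int_r^\infty\frac{t\,dt}{V(x,t)},
\end{gather*}
where $B(x,r)$ is the geodesic ball. The sign $\approx$ denotes two-sided
comparability. The main theorem of Grigor'yan, Sun and Verbitsky
\cite[Theorem 1.1]{GSV} assumes that, for all $x,y\in M$ and $r>0$,
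\begin{gather}
V(x,2r)\leq CV(x,r),\tag{VD}\label{VD}\\
G(x,y)\approx R(x,d(x,y)).\tag{GLY}\label{GLY}
\end{gather}
It states that \eqref{int} then has a positive solution if and only if
\begin{gather}
\int_1^\infty R(o,r)^{q-1}\frac{\sigma(B(o,r))}{V(o,r)}\,r\,dr<\infty,
\label{gsv1}\\
\sup_{r>1}\ \sup_{x\in B(o,r)}R(o,r)^{q-1}
\int_0^r\frac{\sigma(B(x,s))}{V(x,s)}\,s\,ds<\infty.\label{gsv2}
\end{gather}
For $\sigma=\mu$ these two conditions reduce to
\begin{equation}\label{vol}
\int_1^\infty\frac{r^{2q-1}\,dr}{V(o,r)^{q-1}}<\infty .
\end{equation}
This theorem is a special case of \cite[Theorem 1.6]{GSV}, which builds on the
work of Kalton and Verbitsky \cite{KV}. Put
\[
T(r)=\sup_{x\in M}\int_{\{g>1/r\}}G(x,y)\,d\sigma(y).
\]
The general result says that the conditions
\begin{gather}
\int_Mm^q\,d\sigma<\infty,\tag{A}\label{A}\\
T(r)\leq Cr^{q-1}\quad\text{for all }r>1\tag{B}\label{B}
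\end{gather}
are always necessary for the solvability of \eqref{int}. They are sufficient
if, for some $\kappa\geq1$ and all $x,y,z\in M$,
\begin{equation}\tag{3G}\label{3G}
\frac1{G(x,y)}\leq\kappa\Big(\frac1{G(x,z)}+\frac1{G(z,y)}\Big).
\end{equation}

Later work removed the hypotheses from the non-existence part of the volume
criterion. Qin and Sun \cite{QS} proved that \eqref{vol} is necessary for
$\sigma=\mu$ on every complete manifold. This settled Conjecture~1 of
\cite{GSV} and sharpened \cite{GS}. The analogue for graphs had been proved by
Gu, Hao, Huang and Sun \cite{GHHS}, and the fractional analogue is due to Cheng
\cite{Che}. On the existence side, the extensions of the criterion to non-local
operators \cite{GHS} and to graphs \cite{GHHS} still assume \eqref{3G}.

Our main result gives the optimal replacement for \eqref{3G}. For $\lambda>1$
and a point $x$ with $g(x)<1$, consider the Green ball
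\[
U(x,\lambda)=\{y\in M:\ G(x,y)>\lambda\,G(x,o)\}.
\]
Brownian motion started at $o$ hits this set with probability $1/\lambda$. Let
$\pi_{x,\lambda}$ be the law of the hitting point, conditioned on that event.
Equivalently, $\pi_{x,\lambda}$ is $\lambda$ times the balayage of $\delta_o$
onto $U(x,\lambda)$. Set
\[
D(x,\lambda)=\int\log_2^+\frac{m(y)}{m(x)}\,d\pi_{x,\lambda}(y),
\]
and consider the condition
\begin{equation}\tag{L}\label{L}
\sup_{\{x:\,g(x)<1\}}D(x,\lambda)<\infty\quad\text{for some }\lambda>1.
\end{equation}

\begin{theorem}\label{main}
The following properties of $M$ are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{L} holds.
\item[(ii)] For every $q>1$ and every $\sigma\in\mathcal M^+(M)$, inequality
\eqref{int} has a positive solution if and only if \eqref{A} and \eqref{B}
hold.
\item[(iii)] For some $q>1$, inequality \eqref{ineq} has a positive solution
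whenever $\sigma$ has a smooth positive density and satisfies \eqref{A} and
\eqref{B}.
\end{enumerate}
\end{theorem}

Under \eqref{3G} we have $g\leq2\kappa g(x)$ on $\partial U(x,2\kappa)$, so
\eqref{L} holds. Thus a pointwise bound for all poles is replaced by a bound
for a logarithmic mean at one pole. Example \ref{ends} shows that \eqref{L} is
strictly weaker than \eqref{3G}. It is nevertheless a real restriction.

\begin{corollary}\label{harm}
Suppose that $g(x)\to0$ as $x\to\infty$ and that $M$ carries an unbounded
positive harmonic function. Then \eqref{L} fails. Hence for every $q>1$ there
is a measure $\sigma$ with smooth positive density that satisfies \eqref{A} and
\eqref{B}, while \eqref{ineq} has no positive solution.
\end{corollary}

The next two theorems need no hypothesis on $M$. The first one shows how
\eqref{A} can be corrected in general. It also shows that, for a given
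$\sigma$, the conditions \eqref{A} and \eqref{B} give the wrong answer for at
most one value of $q$.

\begin{theorem}\label{general}
Let $q>1$ and $\sigma\in\mathcal M^+(M)$.
\begin{enumerate}
\item[(a)] Inequality \eqref{int} has a positive solution if and only if
\eqref{B} holds and there is a constant $C$ such that
\begin{equation}\label{H}
\int_{\{g>2t\}}h\,m^q\,d\sigma\leq C\,h(o)
\end{equation}
for all $t\in(0,1)$ and all non-negative harmonic functions $h$ in $\{g>t\}$.
\item[(b)] Inequality \eqref{int} has a positive solution if
\begin{equation}\label{dini}
\int_1^\infty\frac{T(r)}{r^{q}}\,dr<\infty .
\end{equation}
\item[(c)] Let
\[
q_*=1+\limsup_{r\to\infty}\frac{\log^+T(r)}{\log r}\in[1,\infty].
\]
Then \eqref{int} has a positive solution if $q>q_*$, and has none if $q<q_*$.
\end{enumerate}
\end{theorem}

Condition \eqref{dini} is sharp, even in the presence of \eqref{A}; see Example
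\ref{strip}. If one asks for solutions uniformly in the base point, then a
single integral gives the answer on every manifold.

\begin{theorem}\label{uniform}
Put $m_z=\min(G(z,\cdot),1)$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is $\varepsilon>0$ such that, for every $z\in M$, inequality
\eqref{int} has a solution $u\geq\varepsilon m_z$.
\item[(ii)] $\displaystyle S:=\sup_{z\in M}\int_M
\min\big(G(z,y),G(z,y)^q\big)\,d\sigma(y)<\infty$.
\end{enumerate}
\end{theorem}

For instance, under \eqref{GLY} alone, Fubini's theorem turns (ii) into
\[
\sup_{x\in M}\int_0^\infty\min\big(1,R(x,s)\big)^{q-1}
\frac{\sigma(B(x,s))}{V(x,s)}\,s\,ds<\infty .
\]

We now return to criteria in terms of volumes. For general $\sigma$ it is
enough to know the Green function near the diagonal.

\begin{theorem}\label{local}
Suppose that there is a function $\rho:M\to(0,\infty)$ such that
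\begin{equation}\label{LG}
m(y)\approx m(x),\qquad
G(x,y)\approx m(x)+\int_{d(x,y)}^{\rho(x)}\frac{t\,dt}{V(x,t)}
\end{equation}
whenever $d(x,y)\leq\rho(x)$. Then \eqref{L} holds, and \eqref{int} has a
positive solution if and only if \eqref{A} holds and
\begin{equation}\label{loc2}
\sup_{x\in M}\ m(x)^{q-1}\int_0^{\rho(x)}
\frac{\sigma(B(x,s))}{V(x,s)}\,s\,ds<\infty .
\end{equation}
\end{theorem}

Under \eqref{VD} and \eqref{GLY}, take $\rho(x)=(1+|x|)/2$. Then
$m(x)\approx R(o,1+|x|)\approx R(x,\rho(x))$, so \eqref{LG} holds. Condition
\eqref{A} becomes \eqref{gsv1}, and \eqref{loc2} is the part of \eqref{gsv2} at
the single scale $r\approx1+|x|$. Theorem \ref{local} therefore extends
\cite[Theorem 1.1]{GSV}. It also covers manifolds on which both \eqref{VD} and
\eqref{3G} fail.

For $\sigma=\mu$, and for slowly growing densities, we can drop both \eqref{VD}
and the lower bound in \eqref{GLY}.

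\begin{theorem}\label{upper}
Suppose that $G(x,y)\leq C\,R(x,d(x,y))$ for all $x,y\in M$. Let
$\phi:[0,\infty)\to(0,\infty)$ be non-decreasing with $\phi(2r)\leq C\phi(r)$,
and let $\sigma$ have a smooth density comparable to $\phi(|x|)$. Then
\eqref{ineq} has a positive solution if and only if
\begin{equation}\label{volphi}
\int_1^\infty\frac{\phi(r)\,r^{2q-1}\,dr}{V(o,r)^{q-1}}<\infty .
\end{equation}
\end{theorem}

For $\phi\equiv1$ the necessity is the theorem of \cite{QS}, and the new part
is the sufficiency. We do not know whether \eqref{GLY} alone makes
\eqref{gsv1}--\eqref{gsv2} a criterion for every $\sigma$.

Finally, \eqref{A} and \eqref{B} are not sufficient in general even for
$\sigma=\mu$.

\begin{theorem}\label{counter}
Let $q>1$. There is a complete metric $\mathbf g$ of bounded negative curvature
on the plane such that $\sigma=\mu$ satisfies \eqref{A} and \eqref{B}, but
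$\Delta u+u^q\leq0$ has no positive solution. For every $\delta>0$ there is a
metric $\mathbf g'$ with the same Riemannian measure and with
$(1+\delta)^{-1}\mathbf g\leq\mathbf g'\leq(1+\delta)\mathbf g$, for which a
positive solution exists.
\end{theorem}

Consequently, no condition that is stable under bi-Lipschitz changes of the
metric, as \eqref{vol} is, can characterize solvability on all complete
manifolds. This may be compared with Lyons' theorem \cite{Ly} on the
instability of the Liouville property.

The paper is organized as follows. Section \ref{examp} contains two examples,
the second of which proves Theorem \ref{counter}. Section \ref{prelim} collects
the tools from potential theory. In Section \ref{sec-main} we prove Theorem
\ref{main} and Corollary \ref{harm}. Both directions rest on splitting
$\pi_{x,\lambda}$ according to the size of $g$. Theorems \ref{general} and
\ref{uniform} are proved in Section \ref{sec-gen}, and Theorems \ref{local} and
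\ref{upper} in Section \ref{sec-vol}.

\section{Examples}\label{examp}

\begin{example}\label{ends}
Let $M=M_1\#\cdots\#M_k$, where $k\geq2$ and each $M_i$ is non-parabolic and
satisfies \eqref{VD} and \eqref{GLY}. Let $G_i$, $R_i$, $o_i$ refer to $M_i$.
Let $E_i$ be the exterior of a smooth compact set in $M_i$, regarded also as a
part of $M$, and let $p(x)$ be the probability of hitting $\partial E_i$ from
$x\in E_i$.

The strong Markov property and the local Harnack inequality give the following
estimates away from $\partial E_i$ (see \cite{GSC} for finer results). Both $m$
and $G_i(o_i,\cdot)$ are comparable to $p$ in $E_i$. For $x,y\in E_i$, both
$G(x,y)$ and $G_i(x,y)$ are comparable to $G_{E_i}(x,y)+p(x)p(y)$, where
$G_{E_i}$ is the Dirichlet Green function. For $x\in E_i$ and $y\in E_j$ with
$i\neq j$, we have $G(x,y)\approx m(x)m(y)$.

It follows that $m(x)\approx R_i(o_i,1+|x|)$ in $E_i$, and that \eqref{LG}
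holds with $\rho(x)=(1+|x|)/2$. (For $x$ in a compact set, \eqref{LG} only
expresses the local singularity of $G$.) So \eqref{L} holds, and Theorem
\ref{local} gives an explicit criterion for every $\sigma$. On the other hand,
\eqref{3G} fails for $z=o$ and $x,y$ tending to infinity in different ends. For
$M=\mathbb R^4\#(\mathbb R^3\times\mathbb S^1)$, condition \eqref{VD} fails as
well.
\end{example}

\begin{example}\label{strip}
On the strip $\{(s,\theta):s\in\mathbb R,\ |\theta|<\pi/2\}$ consider the
metrics
\[
\mathbf g_a=\frac{\cosh s}{\cos^2\theta}\,\big(a\,ds^2+a^{-1}d\theta^2\big),
\qquad a>0 .
\]
They all have the same Riemannian measure $\mu$. With $\xi=as$ we have
\[
\mathbf g_a=\Psi\,\mathbf h,\qquad \Psi=a^{-1}\cosh(\xi/a),\qquad
\mathbf h=\frac{d\xi^2+d\theta^2}{\cos^2\theta},
\]
and $\mathbf h$ is the hyperbolic metric. Hence $\mathbf g_a$ is complete. Its
curvature
\[
-\frac1\Psi\Big(1+\frac{\cos^2\theta}{2a^2\cosh^2(\xi/a)}\Big)
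\]
is negative and bounded. By conformal invariance, its Green function is that of
the Euclidean strip:
\[
G\big((\xi,\theta),(\xi',\theta')\big)=\frac1{4\pi}\log\Big(1+
\frac{2\cos\theta\cos\theta'}{\cosh(\xi-\xi')-\cos(\theta-\theta')}\Big).
\]
For $o=(0,0)$ this gives $m\approx\cos\theta/\cosh\xi$.

Let $\sigma=\varepsilon(|\xi|)\mu$, where
$\varepsilon:[0,\infty)\to(0,1]$ is non-increasing,
$\varepsilon(t)\leq C\varepsilon(2t)$, and
$\int_0^\infty\varepsilon(t)\,dt=\infty$. We claim that
\begin{equation}\label{Tstrip}
T(r)\leq C\,r^{1/a}\varepsilon(\log r),\qquad r>1 .
\end{equation}
Put $v=(\cos\theta/\cosh\xi)^{1/2}$. Since
\[
(\cos^{1/2}\theta)''=-\tfrac14\cos^{-3/2}\theta-\tfrac14\cos^{1/2}\theta,
\qquad(\cosh^{-1/2}\xi)''\leq\tfrac14\cosh^{-1/2}\xi,
\]
we have $-\Delta_{\mathbf h}v\geq v/4$. Hence $G(v\mu_{\mathbf h})\leq4v$,
where $\mu_{\mathbf h}$ is the hyperbolic area. On the set
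$A_k=\{2^{-k-1}<m\leq2^{-k}\}$ we have $v\approx2^{-k/2}$. Therefore
$G(1_{A_k}\mu_{\mathbf h})\leq C$ on $A_k$, and then everywhere by the
domination principle (P1) below.

Moreover, $\cosh\xi\leq C2^k$ on $A_k$, and $e^{t/(2a)}\varepsilon(t)$ is
increasing up to a constant factor. So
$\sigma\leq C2^{k/a}\varepsilon(k)\mu_{\mathbf h}$ on $A_k$. Summing over the
$k\geq0$ with $2^k<r$ gives \eqref{Tstrip}.

By Theorem \ref{general}(b), a positive solution exists if $q>1+1/a$. Now let
$q\leq1+1/a$ and $x=(\xi,0)$ with $\xi>0$. Integrating only over $0<\xi'<\xi$,
$|\theta'|<1$, we obtain
\[
G(m^q\sigma)(x)\geq c\int_0^\xi e^{-(\xi-t)}e^{-qt}e^{t/a}\varepsilon(t)\,dt
\geq c\,m(x)\int_0^\xi\varepsilon(t)\,dt .
\]
Thus $G(m^q\sigma)/m$ is unbounded, and there is no positive solution by Lemma
\ref{test}. Hence \eqref{int} is solvable exactly when $q>1+1/a$.

At $q=1+1/a$, condition \eqref{B} holds by \eqref{Tstrip}. So does \eqref{A},
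because
\[
\int_Mm^q\,d\sigma\leq C\int_{-\pi/2}^{\pi/2}\cos^{q-2}\theta\,d\theta
\int_{\mathbb R}e^{-|\xi|}\,d\xi<\infty .
\]
To obtain Theorem \ref{counter}, take $\varepsilon\equiv1$,
$\mathbf g=\mathbf g_a$ with $a=1/(q-1)$, and $\mathbf g'=\mathbf g_{(1+\delta)a}$.

For general $\varepsilon$, the example shows that \eqref{A} together with
$T(r)\leq Cr^{q-1}\varepsilon(\log r)$ does not imply solvability when
$\int^\infty\varepsilon=\infty$. When $\int^\infty\varepsilon<\infty$ it does,
by \eqref{dini}.
\end{example}

\section{Preliminaries}\label{prelim}

We write $\|\nu\|=\nu(M)$, and $\nu_Z$ for the restriction of $\nu$ to a Borel
set $Z$. We use the following classical facts. They are valid on any
non-parabolic manifold, complete or not; see \cite{Doob} for Euclidean domains
and \cite{Her} for the general theory.

\begin{enumerate}
\item[(P1)] \emph{Domination principle.} Let $v\geq0$ be superharmonic. If
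$G\nu<\infty$ and $G\nu\leq v$ hold $\nu$-a.e., then $G\nu\leq v$ everywhere.
\item[(P2)] Every superharmonic $v\geq0$ is an increasing limit of potentials.
By Fubini's theorem, $G\nu\leq G\omega$ therefore implies
$\int v\,d\nu\leq\int v\,d\omega$, and in particular $\|\nu\|\leq\|\omega\|$.
\item[(P3)] \emph{Balayage.} Let $U$ be open and $G\omega\not\equiv\infty$.
The least non-negative superharmonic function that majorizes $G\omega$ in $U$
is the potential of a measure $\omega^U$ carried by $\overline U$. We have
$G\omega^U\leq G\omega$ in $M$, with equality in $U$. If $\omega(U)=0$, then
$\omega^U$ is carried by $\partial U$.
\end{enumerate}

The function $m$ is superharmonic and $m\leq g$, so $m$ is a potential. Also,
$G\omega\geq cm$ for every $\omega\neq0$, with $c=c(\omega)>0$
\cite[Lemma 3.1]{GSV}.

In the next two lemmas $h$ is a bounded positive superharmonic function, and
$C_q=2/(1-2^{1-q})$. The dyadic decomposition by the levels of $h$ is familiar
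from the Cranston--McConnell inequality; see \cite{CM,Chu,Aik}.

\begin{lemma}\label{shell}
If $h\leq s$ on a Borel set $Z$, then
\[
G(h^q\sigma_Z)\leq C_q\,s^{q-1}\,\|G\sigma_Z\|_\infty\,h .
\]
\end{lemma}

\begin{proof}
We may assume that $\|G\sigma_Z\|_\infty:=\sup_MG\sigma_Z$ is finite. For
$k\geq0$ let $Z_k=Z\cap\{2^{-k-1}s<h\leq2^{-k}s\}$. On $Z_k$,
\[
G(h^q\sigma_{Z_k})\leq(2^{-k}s)^q\|G\sigma_Z\|_\infty
\leq2(2^{-k}s)^{q-1}\|G\sigma_Z\|_\infty\,h .
\]
By (P1), the resulting bound for $G(h^q\sigma_{Z_k})$ holds in $M$. Now sum
over $k$.
\end{proof}

The following lemma is known, see \cite[Theorem 5.1]{GV} and
\cite[Proposition 3.4]{GSV}. We include a short proof.

\begin{lemma}\label{test}
If \eqref{int} has a solution $u\geq h$, then $G(h^q\sigma)\leq C_qh$.
Conversely, if $G(h^q\sigma)\leq Nh$ with $N>0$, then $N^{-1/(q-1)}h$ is a
solution. In particular, \eqref{int} has a positive solution if and only if
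\begin{equation}\label{condm}
G(m^q\sigma)\leq Nm\quad\text{for some }N>0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $u\not\equiv\infty$, \eqref{int} forces $u<\infty$ $\sigma$-a.e. On the
set $Z_i=\{2^ih\leq u<2^{i+1}h\}$, $i\geq0$, we have
\[
2^{iq}G(h^q\sigma_{Z_i})\leq G(u^q\sigma)\leq u\leq2^{i+1}h .
\]
By (P1), $G(h^q\sigma_{Z_i})\leq2\cdot2^{-i(q-1)}h$ in $M$, and we sum over
$i$. The converse follows by substitution. For the last statement, note that if
$\sigma\neq0$, then every positive solution satisfies
$u\geq G(u^q\sigma)\geq cm$.
\end{proof}

The sets
\[
A_k=\{2^{-k-1}<m\leq2^{-k}\},\qquad k=0,1,2,\dots,
\]
form a partition of $M$. For $\nu\in\mathcal M^+(M)$ put
\[
[\nu]=\max\Big(\|\nu\|,\ \sup_{k\geq0}2^k\|G\nu_{A_k}\|_\infty\Big).
\]
This quantity is homogeneous and countably subadditive. Also
$G\nu\leq2[\nu]$ in $M$.

\begin{lemma}\label{norm}
Let $\nu=m^q\sigma$. Then \eqref{B} is equivalent to
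$\sup_k2^k\|G\nu_{A_k}\|_\infty<\infty$. Thus \eqref{A} and \eqref{B} together
mean that $[\nu]<\infty$. Moreover, \eqref{condm} implies $[\nu]\leq N$.
\end{lemma}

\begin{proof}
The equivalence follows from the inequalities
\[
\|G\nu_{A_k}\|_\infty\leq2^{-kq}\,T(2^{k+1}),\qquad
T(r)\leq\sum_{2^k<r}2^{(k+1)q}\|G\nu_{A_k}\|_\infty\quad(r>1).
\]
Assume \eqref{condm}. Then $G\nu\leq NG\delta_o$, so $\|\nu\|\leq N$ by (P2).
Also $G\nu_{A_k}\leq N2^{-k}$ on $A_k$, hence everywhere by (P1).
\end{proof}

In particular, \eqref{A} and \eqref{B} are always necessary, as was proved in
\cite{GSV} by other means.

\section{Proof of Theorem \ref{main}}\label{sec-main}

In the first two subsections we fix $\lambda>1$ and a point $x$ with $g(x)<1$,
so that $m(x)=g(x)$. Put $U=U(x,\lambda)$ and $\omega=\delta_o^U$. Since
$x\in U$ and $o\notin U$, the measure $\omega$ is carried by $\partial U$, where
$G(x,\cdot)=\lambda m(x)$. Thus
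\begin{equation}\label{om}
G\omega\leq g\ \text{ in }M,\qquad G\omega=g\ \text{ in }U,\qquad
G\omega_Z(x)=\lambda\,m(x)\,\omega(Z)
\end{equation}
for every Borel set $Z$. Taking $Z=M$ confirms that
$\pi:=\pi_{x,\lambda}=\lambda\omega$ is a probability measure.

\subsection{An upper bound for potentials}

\begin{lemma}\label{up}
If $[\nu]\leq1$, then
$G\nu(x)\leq\big(\lambda+12+4D(x,\lambda)\big)\,m(x)$.
\end{lemma}

\begin{proof}
Let $x\in A_j$. Then
\begin{equation}\label{easy}
G\nu_{M\setminus U}(x)\leq\lambda m(x),\qquad
\sum_{k\geq j}G\nu_{A_k}(x)\leq2^{1-j}\leq4m(x).
\end{equation}
It remains to treat the sets $A_k\cap U$ with $0\leq k<j$. For such $k$ write
$\omega=\omega'+\omega''$, where $\omega'$ is the restriction of $\omega$ to
$\{m>2^{-k-2}\}$. By \eqref{om}, $G\omega''\leq g\leq2^{-k-2}$ holds
$\omega''$-a.e. Hence $G\omega''\leq2^{-k-2}$ in $M$ by (P1). On $A_k\cap U$ we
have $G\omega=g>2^{-k-1}$, and therefore $G\omega'\geq2^{-k-2}$. It follows
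that
\[
G\nu_{A_k\cap U}\leq2^{-k}\leq4\,G\omega'\quad\text{on }A_k\cap U .
\]
By (P1) again, $G\nu_{A_k\cap U}\leq4G\omega'$ in $M$. At the point $x$,
\eqref{om} gives
\[
G\nu_{A_k\cap U}(x)\leq4\,m(x)\,\pi\big(\{m>2^{-k-2}\}\big).
\]
If $m(y)>2^{-k-2}$, then $2^{j-k-2}<m(y)/m(x)$. For a given $y$, the number of
such $k<j$ is therefore at most $2+\log_2^+(m(y)/m(x))$. Consequently
\[
\sum_{k<j}G\nu_{A_k\cap U}(x)\leq4\,m(x)\big(2+D(x,\lambda)\big).
\]
Together with \eqref{easy}, this proves the lemma.
\end{proof}

\subsection{Extremal measures}

\begin{lemma}\label{low}
For every integer $n\geq1$ there are a number $\ell\geq D(x,\lambda)-n-1$ and a
measure $\nu$ with a density in $C_0^\infty(\{g<2^{-n}\})$ such that
\[
[\nu]\leq\max(2,\ell/\lambda),\qquad G\nu(x)\geq\tfrac12\,\ell\,m(x).
\]
\end{lemma}

\begin{proof}
Let $I$ be the finite set of integers $k>n$ with $2^{-k}>g(x)$. For $k\in I$
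let $\omega_k$ be the restriction of $\omega$ to $\{g>2^{-k}\}$, and put
\[
\ell=\lambda\sum_{k\in I}\|\omega_k\|
=\int\#\{k>n:\ g(x)<2^{-k}<g(y)\}\,d\pi(y).
\]
There are at least $\log_2^+(m(y)/m(x))-1$ integers $k$ with
$m(x)<2^{-k}<m(y)$, and all of them are positive. Hence
$\ell\geq D(x,\lambda)-n-1$.

Let $\eta_k$ be the balayage of $\omega_k$ onto the open set $\{g<2^{-k}\}$,
which contains $x$. By (P3), $\eta_k$ is carried by $\{g=2^{-k}\}$, and
$G\eta_k\leq G\omega_k\leq g$. Using (P1), (P2) and \eqref{om}, we obtain
\begin{equation}\label{eta}
G\eta_k\leq2^{-k},\qquad\|\eta_k\|\leq\|\omega_k\|,\qquad
G\eta_k(x)=\lambda\,m(x)\,\|\omega_k\| .
\end{equation}

We now smooth these measures. Let $P_t$ be the heat semigroup, and set
$\tilde\eta_k=\chi_k\,(P_t\eta_k)\,\mu$. Here $0\leq\chi_k\leq1$ is smooth,
with compact support in
\[
\{2^{-k-1}<g<2^{-k+1}\}\setminus\{x\}\subset A_{k-1}\cup A_k .
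\]
The first two bounds in \eqref{eta} remain true for $\tilde\eta_k$, because
$P_t1\leq1$ and $P_tG\eta_k\leq G\eta_k$. The function $\chi_kG(x,\cdot)$ is
continuous with compact support, so
\[
G\tilde\eta_k(x)\to\int\chi_k(y)\,G(x,y)\,d\eta_k(y)\quad\text{as }t\to0 .
\]
We can therefore choose first $\chi_k$ and then $t$ so that
$G\tilde\eta_k(x)\geq\frac12G\eta_k(x)$.

Put $\nu=\sum_{k\in I}\tilde\eta_k$. Then $\|\nu\|\leq\ell/\lambda$ and
$G\nu(x)\geq\frac12\ell m(x)$. Only $\tilde\eta_k$ and $\tilde\eta_{k+1}$ can
charge $A_k$, so $G\nu_{A_k}\leq2\cdot2^{-k}$ for all $k\geq0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of sufficiency]
Assume \eqref{L}. We use Lemma \ref{up} where $g<1$, and the bound
$G\nu\leq2[\nu]$ where $g\geq1$. This gives a constant $N$ such that
\begin{equation}\label{key}
G\nu\leq N\,[\nu]\,m\quad\text{for all }\nu\in\mathcal M^+(M).
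\end{equation}
Now (ii) follows from Lemmas \ref{test} and \ref{norm}. By
\cite[Lemma 3.3]{GSV}, (ii) implies (iii).
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that \eqref{L} fails, and let $q>1$. We show that (iii) fails for this
$q$. For each $n\geq1$ take $\lambda=4^n$ and a point $x_n$ with
$D(x_n,\lambda)\geq2\lambda+n+1$. In Lemma \ref{low} we then have
$\ell\geq2\lambda$. Multiplying the measure of that lemma by $\lambda/\ell$, we
get a measure $\nu_n$ with a density in $C_0^\infty(\{g<2^{-n}\})$ such that
\[
[\nu_n]\leq1,\qquad G\nu_n(x_n)\geq\tfrac12\,4^n\,m(x_n).
\]

Let $\{\varphi_i\}$ be a locally finite smooth partition of unity with compact
supports. Each $[m^q\varphi_i\mu]$ is finite. Hence
$\sigma_0=\sum c_i\varphi_i\mu$ satisfies $[m^q\sigma_0]\leq1$ for suitable
$c_i>0$. Set
\[
\sigma=\sigma_0+m^{-q}\sum_{n\geq1}2^{-n}\nu_n .
\]
The sum is locally finite, because $g$ has a positive lower bound on each
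compact set. Since $m$ is smooth in $\{g<1\}$, the measure $\sigma$ has a
smooth positive density. We have $[m^q\sigma]\leq2$, so \eqref{A} and \eqref{B}
hold. But $G(m^q\sigma)(x_n)\geq2^{n-1}m(x_n)$ for all $n$. By Lemma
\ref{test}, there is no positive solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{harm}]
Assume \eqref{L}, and let $h$ be a positive harmonic function with $h(o)=1$. We
show that $h\leq2N$, where $N$ is the constant in \eqref{key}. By \eqref{key}
and (P2), $\int h\,d\nu\leq N[\nu]$ for all $\nu$.

Let $\Omega_k$ be the component of $\{g>2^{-k}\}$ that contains $o$. These
domains are precompact and exhaust $M$. The harmonic measure $\omega_k$ of
$\Omega_k$ at $o$ is carried by $\{g=2^{-k}\}\subset A_k$ and satisfies
$G\omega_k\leq g$. Hence $G\omega_k\leq2^{-k}$ by (P1).

Let $\nu$ be the restriction of $\omega_0+\dots+\omega_n$ to $\{h>2N\}$, and
put $H=\int h\,d\nu<\infty$. Then $[\nu]\leq\max(1,H/(2N))$. So
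$H\leq\max(N,H/2)$, that is, $H\leq N$. Letting $n\to\infty$ gives
\[
\sum_{k\geq0}\int(h-2N)_+\,d\omega_k\leq N .
\]
Since $(h-2N)_+$ is subharmonic, the terms of this series are non-decreasing,
so they all vanish. Thus the solution of the Dirichlet problem in $\Omega_k$
with boundary values $(h-2N)_+$ vanishes at $o$, and hence identically. It
majorizes $(h-2N)_+$, so $h\leq2N$. The last statement of the corollary follows
from Theorem \ref{main}.
\end{proof}

\section{Proofs of Theorems \ref{general} and \ref{uniform}}\label{sec-gen}

\begin{proof}[Proof of Theorem \ref{general}]
(a) Let $\nu=m^q\sigma$, and assume \eqref{B} and \eqref{H}. By Lemma
\ref{norm}, $G\nu_{A_k}\leq C2^{-k}$. In particular $G\nu$ is bounded, so it
suffices to check \eqref{condm} at points $x$ with $t:=g(x)<1$. The function
$h=G(x,\cdot)$ is harmonic in $\{g>t\}$, and $h(o)=t$. Hence
\[
G\nu(x)\leq\int_{\{g>2t\}}h\,d\nu+\sum_{2^{-k-1}<2t}G\nu_{A_k}(x)\leq Ct
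=Cm(x).
\]

Conversely, assume \eqref{condm}. Then \eqref{B} holds by Lemma \ref{norm}. Let
$\Omega=\{g>t\}$, and let $G_\Omega$ be its Green function. Exhaust $M$ by
smooth precompact domains $M_n\ni o$, with Green functions $g_n$ having pole
$o$. The maximum principle in $\Omega\cap M_n$ gives
$g_n-t\leq G_\Omega(o,\cdot)$. Therefore $G_\Omega(o,\cdot)\geq g-t$ in
$\Omega$, and in particular $\Omega$ is connected.

Let $Z=\{g>2t\}$. On $Z$ we have
\[
G_\Omega\nu_Z\leq G\nu\leq Nm\leq2N\,G_\Omega(o,\cdot).
\]
By (P1) in $\Omega$, $G_\Omega\nu_Z\leq2NG_\Omega(o,\cdot)$ throughout
$\Omega$. Now (P2) in $\Omega$ gives \eqref{H} with $C=2N$.

(b) By Lemma \ref{shell} with $h=m$ and $Z=A_k$,
\[
G(m^q\sigma)\leq C_q\,m\sum_{k\geq0}2^{-k(q-1)}\,T(2^{k+1}).
\]
Since $T$ is non-decreasing, the series converges by \eqref{dini}. So
\eqref{condm} holds.

(c) If $q>q_*$, then \eqref{dini} holds. If $q<q_*$, then \eqref{B} fails.
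\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Assume (i). By Lemma \ref{test}, $G(m_z^q\sigma)\leq Nm_z$ with
$N=C_q\varepsilon^{1-q}$. Evaluating this at $z$, and separately applying (P2),
we get
\[
\int_{\{G(z,\cdot)>1\}}G(z,y)\,d\sigma(y)\leq N,\qquad
\int_Mm_z^q\,d\sigma\leq N .
\]
Thus $S\leq2N$.

Assume (ii). The point $o$ is arbitrary, so by Lemma \ref{test} it suffices to
prove
\begin{equation}\label{unif}
G(m^q\sigma)\leq C(q)\,S\,m .
\end{equation}
Let $\Theta(s)=s^q$ for $0\leq s\leq1$, and $\Theta(s)=1+q(s-1)$ for $s>1$.
This function is convex, $\Theta(0)=0$, and $\Theta(s)\leq q\min(s,s^q)$. By
Jensen's inequality,
\begin{equation}\label{jensen}
\int_M\Theta(G\eta)\,d\sigma\leq qS\quad\text{whenever }\|\eta\|\leq1 .
\end{equation}

Write $m=G\omega$. Fix $x\in M$ and put $K=G(x,\cdot)/m(x)$. For $\lambda>0$
let $U=\{K>\lambda\}$. The measure $\omega^U$ is carried by
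$\{K\geq\lambda\}$, so
\[
\lambda\,m(x)\,\|\omega^U\|\leq G\omega^U(x)\leq m(x).
\]
Hence \eqref{jensen} applies to $\eta=\lambda\omega^U$. The potential of this
measure equals $\lambda m$ in $U$, and we obtain
\begin{equation}\label{star}
\int_{\{K>\lambda\}}\Theta(\lambda m)\,d\sigma\leq qS
\quad\text{for all }\lambda>0 .
\end{equation}

Let $F=\{Km\leq1\}$. On $F\cap\{K>\lambda\}$ we have $\lambda m<1$, and so
$m^q=\lambda^{-q}\Theta(\lambda m)$. Using $\int m^q\,d\sigma\leq S$ for
$\lambda<1$, and \eqref{star} for $\lambda\geq1$, we find
\[
\frac{G(m^q\sigma_F)(x)}{m(x)}
=\int_0^\infty\Big(\int_{F\cap\{K>\lambda\}}m^q\,d\sigma\Big)d\lambda
\leq S+\frac{qS}{q-1}.
\]

On $Z_k=A_k\setminus F$ we have $K>2^k$ and $2^km>1/2$. So \eqref{star} with
$\lambda=2^k$ gives $\sigma(Z_k)\leq2^qqS$. Splitting the kernel at the level
$1$, we get
\[
\|G\sigma_{Z_k}\|_\infty\leq S+\sigma(Z_k)\leq C(q)S .
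\]
By Lemma \ref{shell}, $G(m^q\sigma_{Z_k})(x)\leq C(q)\,2^{-k(q-1)}S\,m(x)$.
Summing over $k$ and adding the estimate for $F$ proves \eqref{unif}.
\end{proof}

\section{Proofs of Theorems \ref{local} and \ref{upper}}\label{sec-vol}

\begin{proof}[Proof of Theorem \ref{local}]
Let $B_x=B(x,\rho(x))$. By \eqref{LG}, $G(x,\cdot)\leq Cm(x)$ on
$\partial B_x$. By the minimality of $G$, the same bound holds in
$M\setminus B_x$. Hence $U(x,\lambda)\subset B_x$ for a large $\lambda$
independent of $x$. Since $m\approx m(x)$ on $\overline{B_x}$, condition
\eqref{L} follows.

Let $\nu=m^q\sigma$, and let $J(x)$ be the integral in \eqref{loc2}. By
\eqref{LG} and Fubini's theorem,
\[
G\nu_{B_x}(x)\approx m(x)\,\nu(B_x)+m(x)^qJ(x).
\]
Adding the contribution of $M\setminus B_x$, we obtain
\[
c\,m(x)^{q-1}J(x)\leq\frac{G\nu(x)}{m(x)}\leq C\|\nu\|+C\,m(x)^{q-1}J(x).
\]
Since \eqref{condm} implies \eqref{A}, it follows that \eqref{condm} is
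equivalent to \eqref{A} together with \eqref{loc2}.
\end{proof}

From now on $V(r)=V(o,r)$ and $R(r)=R(o,r)$. The necessity in Theorem
\ref{upper} comes from the following estimate, which needs no hypothesis on
$M$. Bounds of this type, summed over scales, are proved in \cite{GHHS} for
graphs and in \cite{Che} for fractional Green potentials. As in \cite{Che}, we
start from the flux through an annulus.

\begin{lemma}\label{annulus}
For all $r>0$,
\[
\int_{B(o,2r)\setminus B(o,r)}g^q\,d\mu\geq c(q)\,\frac{r^{2q}}{V(2r)^{q-1}} .
\]
\end{lemma}

\begin{proof}
For $0\leq s<t$ we have $\int_{\{s<g\leq t\}}|\nabla g|^2\,d\mu\leq t-s$.
Indeed, by the coarea formula equality holds for the Green functions of smooth
precompact domains, and Fatou's lemma applies along an exhaustion.
Consequently,
\[
\int_{\{g\leq t\}}|\nabla g|^2\,d\mu\leq t,\qquad
\int_{\{g>t\}}g^{-q}|\nabla g|^2\,d\mu\leq\frac{t^{1-q}}{q-1}.
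\]
Let $Z$ be the annulus. Testing $-\Delta g=\delta_o$ with
$\min(1,(2-|x|/r)_+)$ gives $r\leq\int_Z|\nabla g|\,d\mu$. We split this
integral at the level $g=t$ and apply the Cauchy--Schwarz inequality to each
part:
\[
r\leq\big(tV(2r)\big)^{1/2}
+\Big(\frac{t^{1-q}}{q-1}\int_Zg^q\,d\mu\Big)^{1/2}.
\]
The choice $t=r^2/(4V(2r))$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $a_j=4^j/V(2^j)$ and $w_j=4^j\phi(2^j)$. Since $V$ is monotone and $\phi$
is doubling, \eqref{volphi} is equivalent to
\begin{equation}\label{series}
\sum_{j\geq0}w_j\,a_j^{q-1}<\infty .
\end{equation}
If a positive solution exists, then \eqref{A} holds. Outside $B(o,1)$ we have
$g\approx m$, so Lemma \ref{annulus} with $r=2^{j-1}$, $j\geq1$, yields
\eqref{series}.

Conversely, assume \eqref{series}. We have
\[
R(2^j)\leq C\sum_{i\geq j}a_i\leq C\sup_{i\geq j}2^{\frac{i-j}{q-1}}a_i,
\]
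and $w_j\leq4^{j-i}w_i$ for $i\geq j$. Therefore
\begin{equation}\label{hardy}
\sum_{j\geq0}w_jR(2^j)^{q-1}
\leq C\sum_{j\geq0}\sum_{i\geq j}2^{j-i}w_i\,a_i^{q-1}<\infty .
\end{equation}

Define radii $r_k\uparrow\infty$ by $R(r_k)=2^{-k}R(1)$, $k\geq0$, and let
$B_k=B(o,r_k)$. This choice takes the place of volume doubling, because
\[
V(r_k)R(r_k)=2V(r_k)\int_{r_k}^{r_{k+1}}\frac{t\,dt}{V(t)}\leq r_{k+1}^2 .
\]
Let $x\in B_k$. For $s\geq2r_k$ we have $V(x,s)\geq V(s-r_k)$ and
$s\leq2(s-r_k)$. By the upper bound of $G$ and Fubini's theorem,
\begin{align*}
G\mu_{B_k}(x)&\leq C\int_0^\infty\frac{\mu(B_k\cap B(x,s))}{V(x,s)}\,s\,ds\\
&\leq C\big(2r_k^2+2V(r_k)R(r_k)\big)\leq4C\,r_{k+1}^2 .
\end{align*}
By (P1) this bound holds for all $x\in M$. Hence
$\|G\sigma_{B_k}\|_\infty\leq C\phi(r_{k+1})\,r_{k+1}^2$.

Let $Z_0=B_0$, and $Z_k=B_k\setminus B_{k-1}$ for $k\geq1$. The upper bound of
$G$ gives $m\leq CR(r_{k+1})$ on $Z_k$. Applying Lemma \ref{shell} to each
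$Z_k$, we obtain
\[
G(m^q\sigma)\leq C\,m\sum_{k\geq1}R(r_k)^{q-1}\phi(r_k)\,r_k^2 .
\]
The numbers $R(r_k)$ form a geometric progression. So the terms with
$2^j\leq r_k<2^{j+1}$ add up to at most $Cw_jR(2^j)^{q-1}$, and the series
converges by \eqref{hardy}. Thus \eqref{condm} holds. By Lemma \ref{test} and
\cite[Lemma 3.3]{GSV}, inequality \eqref{ineq} has a smooth positive solution.
\end{proof}

\end{document}
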